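\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\vx}{\vec x}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\h}{\tfrac12}
\newcommand{\bj}{\bar\jmath}

\begin{document}
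\title{Degenerate Vacua and the Nonlinear Sigma Model in QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical nonlinear sigma model is derived from the postulates of local quantum field theory. We consider theories in $s=2$ or $3$ space dimensions in which a compact symmetry group $G$ is spontaneously broken to $K$. We assume that the Noether currents obey an energy bound, that all degenerate vacua are related by the symmetry, and that the massless pole of the currents is due to the Goldstone bosons. It is shown that states of energy $O(R^{s-2})$, observed on the scale $R\to\infty$, converge to measure-valued wave maps into $G/K$. If they approach smooth, topologically trivial Cauchy data with the classical energy, they follow the classical solution as long as it is smooth. All such solutions occur. No small coupling and no low-momentum expansion is assumed. The hypotheses are verified in a free model.
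\end{abstract}

\section{Introduction}

Which vacuum states does a quantum field theory possess, and how do physical states approach them? These questions have a long history in the algebraic approach \cite{BW,Dyb1,Dyb2}. In \cite{Dyb2} Dybalski deduced from a condition $C_\flat$ on coincidence measurements that only one vacuum can be reached with finite energy, and that states relax to it. He checked the condition for the massive free field and left the massless case open.

An important class of massless theories consists of those with a broken continuous symmetry. There the vacua form a manifold. A state of low energy may be close to different vacua in different places, and the problem is to find how this pattern evolves. Goldstone's theorem \cite{KRS,ES,BDLR} provides massless particles, but it concerns two-point functions and says nothing about their interaction. The expected answer is the nonlinear sigma model, on which chiral perturbation theory rests \cite{Wei}. The most thorough justification known to us is due to Leutwyler \cite{Leu}. It proceeds order by order in the momenta, and assumes that the Green functions are dominated by Goldstone poles whose residues have Taylor expansions. We are not aware of a derivation of the nonlinear field equation in axiomatic quantum field theory. Such a derivation is given here.

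We first describe the setting \cite{Haag}. Let $s\in\{2,3\}$ and $d=s+1$. We are given a local net $\mathcal O\mapsto\A(\mathcal O)$ of unital $C^*$-algebras whose inductive limit $\A$ acts irreducibly on $\hil$. The net is covariant under a unitary representation $U$ of the Poincar\'e group, which satisfies the spectrum condition and fixes a unit vector $\Omega$ inducing the state $\om_0$. Translates are written $A(x)$, so that $\p_0A=i[H,A]$ and $\p_kA=-i[P_k,A]$. Repeated Latin indices $k,l$ are summed from $1$ to $s$, unless a single direction is specified. We put $\hil^\infty=\bigcap_nD(H^n)$ and $A[c]=\int c(\vx)A(\vx)\,d^sx$.

A compact connected Lie group $G$, with Lie algebra $\g$, acts by automorphisms $\beta_g$ which preserve each local algebra and commute with the Poincar\'e transformations. Both actions are assumed pointwise norm continuous. (For a net of von Neumann algebras one passes to the continuous elements.) The local observables which are smooth under both actions form a dense $*$-algebra $\A_0$. Let $K$ be the stabilizer of $\om_0$. The \emph{vacuum manifold} is $\M=G/K$, with base point $p_0$. We set
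\[
\om_{gp_0}=\om_0\circ\beta_{g^{-1}},\qquad \hat A(p)=\om_p(A),\qquad \delta_\xi A=\tfrac{d}{d\theta}\beta_{\exp(-\theta\xi)}A\big|_{\theta=0}.
\]
Thus $\widehat{\delta_\xi A}(p)=d\hat A_p(\xi p)$, where $\xi p\in T_p\M$ is the tangent vector generated by $\xi\in\g$. Our hypotheses are as follows.

\begin{enumerate}
\item[] \textbf{Condition N.} There are conserved hermitian Wightman vector fields $j_{\xi,\mu}$, linear in $\xi\in\g$, with invariant domain $\hil^\infty$. They are local relative to each other and to $\A_0$. For $\phi,\phi'\in C_c^\infty(\R^d)$ and $A\in\A_0$,
\[
\int i[j_{\xi,0}(\phi)(\vx),A]\,d^sx=\big({\textstyle\int}\phi\big)\,\delta_\xi A,\qquad
\int [j_{\xi,0}(\phi)(\vx),j_{\xi,\mu}(\phi')]\,d^sx=0 .
\]
\item[] \textbf{Condition E.} For each real $\phi\in C_c^\infty(\R^d)$, each $\mu$ and each $\eps>0$ there are a constant $b$ and hermitian $B_\xi\in\A_0$, linear in $\xi$, with $\beta_gB_\xi=B_{\mathrm{Ad}_g\xi}$, such that
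\[
\sum_{m=1}^n\big\|(j_{\xi,\mu}(\phi)-B_\xi)(\vx_m)\Psi\big\|^2\le\eps n\|\Psi\|^2+b\|H\Psi\|^2
\]
for $|\xi|\le1$, $\Psi\in\hil^\infty$ and any points $\vx_1,\dots,\vx_n$ at mutual distances at least one.
\item[] \textbf{Condition V.} Let $\Gamma_n\subset\R^s$ be balls with radii tending to infinity and let $\Psi_n\in\hil^\infty$ be unit vectors with $\la\Psi_n,H\Psi_n\ra/|\Gamma_n|\to0$. Then each weak$^*$ limit point of the states $A\mapsto|\Gamma_n|^{-1}\la\Psi_n,A[1_{\Gamma_n}]\Psi_n\ra$ is a mixture of the $\om_p$, $p\in\M$.
\end{enumerate}

Condition E says that the large values of a current which are not vacuum fluctuations cost energy. Condition V says that all vacua degenerate with $\om_0$ are related to it by the symmetry. The last condition concerns two-point functions only. The K\"all\'en--Lehmann representation reads
\begin{equation}\label{KL}
\|j_{\xi,0}(\phi)\Omega\|^2=\int d\rho_\xi(m^2)\int\frac{d^sk}{(2\pi)^s\,2k^0}\,|\vec k|^2|\tilde\phi(k)|^2,\qquad k^0=(\vec k^2+m^2)^{1/2},
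\end{equation}
where $\tilde\phi(0)=\int\phi$ and $\rho_\xi$ is a tempered measure. The \emph{decay constant} is defined by $F_\xi^2=\rho_\xi(\{0\})$. For hermitian $A\in\A_0$ and $X\in T_p\M$ we put
\begin{equation}\label{metric}
D_A=\int[A(\vx),[H,A]]\,d^sx,\qquad \h|X|^2=\sup_A\big(d\hat A_p(X)-\h\hat D_A(p)\big).
\end{equation}
\begin{enumerate}
\item[] \textbf{Condition S.} $F_\xi^2=|\xi p_0|^2$ for all $\xi\in\g$.
\end{enumerate}
Long time averages leave $\hat A$ unchanged and remove the massive contributions to $\hat D_A$. For a vector order parameter with vacuum value $\sigma$ and Goldstone residue $Z$, Condition S therefore corresponds to the familiar relation $F^2=\sigma^2/Z$. It is our form of the assumption that the currents create no massless particles besides the Goldstone bosons.

By Condition S and Lemma \ref{functions} below, (\ref{metric}) is a $G$-invariant Riemannian metric. A compact homogeneous Riemannian manifold embeds isometrically and equivariantly in an orthogonal representation of the group \cite{Moore}. So we regard $\M$ as an orbit in $\R^N$, contained in a sphere $|p|=r$, and $\xi\in\g$ as a skew matrix. The classical solutions of the sigma model are the \emph{wave maps}, i.e. the maps $v$ from spacetime to $\M$ with $\Box v\perp T_v\M$. Equivalently, $\p^\mu(\xi v\cdot\p_\mu v)=0$ for all $\xi$, and the equivalence persists for weak solutions \cite{Freire}. The energy is
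\[
\mathcal E(v)=\h\|\p_0v\|_2^2+\D(v),\qquad \D(v)=\h\int|\nabla v|^2d^sx .
\]
We call a wave map on $[0,T]\times\R^s$, $T>0$, \emph{regular} if it is smooth, equals $p_0$ outside a compact set, and $v(0,\cdot)$ is homotopic to the constant $p_0$ through maps equal to $p_0$ outside a fixed ball.

Dilation by $R$ multiplies the energy of a wave map by $R^{s-2}$. Accordingly we put $H_R=R^{2-s}H$ and call a family of unit vectors $\Psi_R\in\hil^\infty$, $R\ge1$, \emph{admissible} if $\sup_R\|H_R\Psi_R\|<\infty$. We write $\la\,\cdot\,\ra_R$ for expectation values in $\Psi_R$.

\begin{theorem}\label{main}
Assume Conditions N, E, V and S. Let $\phi\in C_c^\infty(\R^d)$ be real with $\int\phi=1$.
\begin{enumerate}
\item[(a)] Let $\Psi_R$ be admissible, and take limits along a free ultrafilter on a sequence $R\to\infty$. There are probability measures $\nu_x$ on $\M$ and tangent vector fields $w_\mu(x,\cdot)$, locally square integrable for $d\nu_x\,d^dx$, such that, as distributions in $x\in\R^d$,
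\begin{gather}
\la A(Rx)\ra_R\to\int\hat A\,d\nu_x,\qquad R\,\la j_{\xi,\mu}(\phi)(Rx)\ra_R\to\int\xi p\cdot w_\mu\,d\nu_x,\label{limits}\\
\p_\mu\int\psi\,d\nu_x=\int d\psi(w_\mu)\,d\nu_x,\qquad \p^\mu\int\xi p\cdot w_\mu\,d\nu_x=0,\label{mv}
\end{gather}
for all $A\in\A$, $\xi\in\g$ and $\psi\in C^\infty(\M)$. In particular, if $\nu_x=\delta_{v(x)}$, then $v$ is a weak wave map.
\item[(b)] Let $v$ be a regular wave map and $\Psi_R$ an admissible family with $\limsup\la H_R\ra_R\le\mathcal E(v)$. Suppose that, as $R\to\infty$,
\begin{equation}\label{follow}
\la A(Rx)\ra_R\to\om_{v(x)}(A),\qquad R\,\la j_{\xi,\mu}(\phi)(Rx)\ra_R\to\xi v\cdot\p_\mu v(x)
\end{equation}
hold at $x^0=0$ and for $\mu=0$, as distributions on $\R^s$, for all $A$ and $\xi$. Then the first limit holds in $L^2_{\rm loc}(\R^s)$ for each $x^0\in[0,T]$, and the second holds for all $\mu$ as distributions on $(0,T)\times\R^s$.
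\item[(c)] For each regular wave map $v$ and each $\eps>0$ there is a family as in (b) whose vectors have spectral support in $H_R\le\mathcal E(v)+\eps$.
\end{enumerate}
\end{theorem}

For $s=2$ the families in (c) have bounded energy, so they belong to the class of states studied in \cite{Dyb2}. The theorem describes what replaces uniqueness of the vacuum there.

\begin{corollary}
Let $s=2$. For every $E>0$, each $\om_p$ is a weak$^*$ limit of normal states of energy at most $E$. In particular, if $\M$ is not a point, the uniqueness property implied by Condition $C_\flat$ fails.
\end{corollary}
\begin{proof}
Write $p=e^{\xi}p_0$ and choose $f\in C_c^\infty(\R^2)$, equal to one on a ball, with $\|\nabla f\|_2$ small. Apply (c) to the local smooth solution with data $(e^{f\xi}p_0,0)$, and average the states over translations in the dilated ball.
\end{proof}

Theorem \ref{main} is a hydrodynamic limit at zero temperature. From that subject we borrow the two-block estimate \cite{GPV} and the relative entropy method \cite{Yau}, the latter in the form used for weak--strong uniqueness \cite{Struwe,BDS}. Measure-valued maps with velocity fields as in (\ref{mv}) appear in \cite{Lav}. The derivation of the Euler equations from quantum dynamics in \cite{NY} needs an ergodicity hypothesis on all stationary states, whereas Condition V involves only vacua. In contrast to \cite{Hepp}, Planck's constant and the couplings are kept fixed. Our estimates come from applying the spectrum condition to unitarily perturbed states, in the spirit of passivity \cite{PW}. The central step is the second limit in (\ref{limits}). We prove it by showing, with large Lorentz boosts, that the difference of the two sides is a conformal Killing field.

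In Section 2 we construct the macroscopic field. In Section 3 we identify the currents and prove part (a). Parts (b) and (c) are proved in Section 4, and Section 5 checks the hypotheses in a model. Conclusions follow in Section 6. Three technical lemmas are proved in the Appendices.

\section{Condition V and the Macroscopic Field}

Below, $c$ and $f$ are real functions in $C_c^\infty(\R^s)$ unless stated otherwise.

\begin{lemma}\label{functions}
The functions $\hat A$, $A\in\A_0$, include all functions in finite-dimensional $G$-invariant subspaces of $C(\M)$.
\end{lemma}
\begin{proof}
By locality and irreducibility, $U(\vx)\to|\Omega\ra\la\Omega|$ weakly as $|\vx|\to\infty$. Hence $\om_p(AB(\vx))\to\hat A(p)\hat B(p)$, pointwise and boundedly, and so weakly in $C(\M)$. The closure of $\{\hat A\}$ is therefore a unital $*$-algebra. It separates points, so it equals $C(\M)$. Finally, the space $\{\hat A\}$ is stable under the projections onto the isotypic components of $C(\M)$, which are finite-dimensional.
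\end{proof}

We fix hermitian order parameters $A_a\in\A_0$ with $\hat A_a(p)=p^a$, $a=1,\dots,N$. Macroscopic averages are denoted by
\[
A_{R,t}[c]=R^{-s}\int c(\vx/R)\,A(Rt,\vx)\,d^sx ,
\]
and $t$ is omitted when it is zero. For $A,B\in\A_0$, locality gives
\begin{equation}\label{comm}
\big\|\,[A_{R,t}[c],B_{R,t'}[c']]\,\big\|\le C\|c\|_1\|c'\|_\infty\,(|t-t'|+1/R)^s .
\end{equation}
A \emph{kick} is a finite collection of hermitian $B_m\in\A_0$ and functions $c_m$ with disjoint supports. With it we associate
\[
X_R=\sum_m(B_m)_R[c_m],\qquad W_R=\exp(iR^{s-1}X_R).
\]

\begin{lemma}\label{kick}
(a) For hermitian $A\in\A_0$ there is a constant $C_A$ such that, for all $c$ and $\mu$,
\[
(\p_\mu A)[c]\le H+C_A\|c\|_2^2,\qquad e^{-iA[c]}He^{iA[c]}\le H+(\p_0A)[c]+C_A\|c\|_2^2 .
\]
(b) Let $P$ be one of $H$, $H\pm P_k$, and define $D_A^P$ as in (\ref{metric}) with $P$ in place of $H$. Then $\hat D_A^P=\hat D_A$. For any kick, $[W_R,A_R[c]]=O(1/R)$ and
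\begin{equation}\label{kickeq}
R^{2-s}W_R^*PW_R=R^{2-s}P+iR[P,X_R]+\h\sum_m(D^P_{B_m})_R[c_m^2]+O(1/R),
\end{equation}
with errors in operator norm.
\end{lemma}
\begin{proof}
For hermitian $X\in\A_0$, Taylor's formula reads
\[
e^{-iX}Pe^{iX}=P+i[P,X]+\int_0^1(1-\theta)\,e^{-i\theta X}[X,[P,X]]e^{i\theta X}d\theta .
\]
The left side is positive. For $X=A[c]$ locality bounds the double commutator by $C\|c\|_2^2$. Taking $P=H$ gives the second inequality in (a), and the first for $\mu=0$ after changing the sign of $c$. For $\mu=k$, average the cases $(H+P_k,X)$ and $(H-P_k,-X)$.

For (b), put $X=R^{s-1}X_R$. By (\ref{comm}) its commutators with macroscopic averages are $O(1/R)$. By locality and smoothness of the $c_m$, $R^{2-s}[X,[P,X]]=\sum_m(D^P_{B_m})_R[c_m^2]+O(1/R)$. This proves (\ref{kickeq}). Finally, $\om_p([A(\vx),[P_k,A]])$ is a derivative of a compactly supported function of $\vx$, so its integral vanishes.
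\end{proof}

After rescaling, the first inequality in (a) becomes
\begin{equation}\label{kin}
R\,(\p_\mu A)_{R,t}[c]\le H_R+C_A\|c\|_2^2 .
\end{equation}
The left side equals $\p_tA_{R,t}[c]$ for $\mu=0$ and $-A_{R,t}[\p_kc]$ for $\mu=k$. This controls mean values. Random oscillations on scales between $1$ and $R$ are controlled by the next lemma, proved in Appendix A. It is a consequence of additivity of energy over separated regions, the principle emphasized in \cite{Dyb1}.

\begin{lemma}\label{block}
Let $A\in\A_0$ be hermitian, let $\chi\in C_c^\infty(\R^s)$ be real with $\int\chi=1$, and put $A^L=A_L[\chi]$. For $L\ge1$, any ball $\Gamma$ of radius at least $L$ and any unit vector $\Psi\in\hil^\infty$,
\[
\frac1{|\Gamma|}\int_\Gamma\|(A^L-A^{2L})(\vx)\Psi\|^2d^sx\le C\Big(\frac{L^2\la\Psi,H\Psi\ra}{|\Gamma|}+L^{1-s}\Big).
\]
\end{lemma}

Fix a sequence $R\to\infty$ and a free ultrafilter on it, and write $\lim_R$ for the limit. Bounded families of vectors, with the product $\lim_R\la\Phi_R,\Psi_R\ra$ and modulo null families, form a Hilbert space, the ultrapower of $\hil$. Bounded families of operators act on it. Let
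\[
T_\lambda=(1+H_R/\lambda)^{-1},\qquad\lambda\ge1,
\]
and let $\K$ be the closure of the range of the operator induced by $T_1$. There is a positive selfadjoint operator $\sH$ on $\K$ such that $T_\lambda$ induces $(1+\sH/\lambda)^{-1}$ on $\K$ and zero on $\K^\perp$. We write $\sH[\Psi]$ for its quadratic form.

If $\la H_R\ra_R$ is bounded, the class $\Psi$ of the family lies in $\K$ and $\sH[\Psi]\le\lim_R\la H_R\ra_R$. For admissible families equality holds, and their classes are exactly the unit vectors of $D(\sH)$. Lorentz transformations preserve admissibility and act on $\K$. A boost with Lorentz factor $\gamma$ multiplies $\sH[\Psi]$ by at most $2\gamma$. The operator induced by $A_{R,t}[c]$ is denoted by $\sA_t[c]$.

We shall use the following remark several times. By the Lindel\"of property, the supremum in (\ref{metric}) may be restricted to a countable set $\mathcal B\ni0$, independent of $(p,X)$. Fix a countable set of kicks with $B_m\in\mathcal B$, whose functions $c_m$ approximate boundedly the indicators of arbitrary finite collections of disjoint dyadic cubes. Then, for any locally integrable functions $y_B,z_B$ with $y_0=z_0=0$,
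\begin{equation}\label{sup}
\sup_{\rm kicks}\ \sum_m\int\big(c_m\,y_{B_m}-\h c_m^2\,z_{B_m}\big)\ge\int\sup_{B\in\mathcal B}\big(y_B-\h z_B\big).
\end{equation}
Indeed, for a finite subset of $\mathcal B$, approximate by unions of cubes the sets on which each $B$ gives the maximum, and then use monotone convergence.

\begin{proposition}\label{field}
For each $t$ there is a projection-valued measure on $\K$, commuting with $\sH$ and carried by the maps $u:\R^s\to\M$ with $\nabla u\in L^2$, such that
\[
\sA_t[c]=\int c(\vx)\hat A(u(\vx))\,d^sx\quad\text{on }\K .
\]
For each direction $k$ one has $\sH\ge\h\int|\p_ku|^2$. In particular, $\sH\ge\D(u)/s$.
\end{proposition}
\begin{proof}
Take $t=0$. By (\ref{kin}), $\|T_1(\p_0A)_R[c]T_1\|=O(1/R)$, and hence $[T_1,A_R[c]]\to0$ in norm. So $\sA[c]$ preserves $\K$ and commutes with $\sH$. By (\ref{comm}) these operators commute with each other. All this extends to $c\in L^1$.

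By Condition V, $\hat A\ge0$ implies $\sA[c]\ge0$ on $\K$ if $c$ is the indicator of a ball. By approximation the same holds for all $c\ge0$ in $L^1$. Thus $\sA[c]$ depends only on $\hat A$, and it extends to a positive bilinear map on $L^1(\R^s)\times C(\M)$. The range generates a separable abelian $C^*$-algebra. Each of its characters has the form $(c,\psi)\mapsto\int c(\vx)\int\psi\,dn_{\vx}\,d^sx$ with probability measures $n_{\vx}$ on $\M$. Put $u(\vx)=\int p\,dn_{\vx}(p)$. Then $|u|\le r$, with equality only where $n_{\vx}$ is a point mass.

Let $\Psi_R$ be admissible and let $\E$ be the expectation for its spectral measure. Fix a ball $\Gamma$ of radius one and $\chi\ge0$ as in Lemma \ref{block}, and put
\[
M_R(L)^2=\frac1{|R\Gamma|}\int_{R\Gamma}\sum_a\|A_a^L(\vx)\Psi_R\|^2d^sx .
\]
Given $\ell\ge1$ and $0<\delta<1$, choose $\ell_R\in[\ell,2\ell)$ such that $\delta R/\ell_R$ is a power of two. Summing Lemma \ref{block} over dyadic scales, we obtain
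\[
|M_R(\delta R)-M_R(\ell_R)|\le C(\delta+\ell^{(1-s)/2}).
\]
Since $\sum_a\om_p((A_a^L)^2)\ge|p|^2$ and $L\mapsto A_a^L$ is norm continuous, Condition V gives $\lim_RM_R(\ell_R)\ge r$. On the other hand, $\lim_RM_R(\delta R)^2$ is the expectation of the mean over $\Gamma$ of the square of the mollified field $u$. It tends to $|\Gamma|^{-1}\E\int_\Gamma|u|^2$ as $\delta\to0$. Letting $\ell\to\infty$, we conclude that $|u|=r$, so $n_{\vx}=\delta_{u(\vx)}$ almost everywhere, almost surely.

Inequalities between $\sH$ and functions of $u$ are almost sure statements for their joint spectral measure. We may therefore take suprema over countably many of them. Thus (\ref{kin}) gives $\nabla u\in L^2$. Averaging (\ref{kickeq}) over $(H+P_k,X_R)$ and $(H-P_k,-X_R)$ gives
\[
\sH\ge\sum_m\int\big(c_m\,d\hat B_m(\p_ku)-\h c_m^2\,\hat D_{B_m}(u)\big).
\]
The claim now follows from (\ref{sup}) and (\ref{metric}).
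\end{proof}

For a unit vector $\Psi$ with $\sH[\Psi]<\infty$ we call the resulting probability measure the \emph{law of $\Psi$ at time $t$}, and write $\E_t$ for its expectation. Its $L^2$-space is identified with a subspace of $\K$. For $\psi\in C(\M)$ let
\[
\Phi_\psi(t,\vx)=\psi(u(\vx))\Psi\in\K,\qquad \Phi=(\Phi_{p^a})_{a=1}^N ,
\]
where $u$ is the field at time $t$. Let $\nu_{(t,\vx)}$ be the distribution of $u(\vx)$ under $\E_t$.

\begin{lemma}\label{time}
(a) Let $\Psi_R$ be admissible and $\lim_Rt_R=t_*$. Then $e^{-iRt_RH}\Psi_R$ is admissible, and its law at time zero is the law of $\Psi$ at time $t_*$.

(b) The functions $\E_t\int c\,\psi(u)$ and $\E_t\int c\,\xi u\cdot\p_ku$ are continuous in $t$, and $\E_t\D(u)$ is lower semicontinuous.
\end{lemma}
\begin{proof}
By (\ref{kin}), $\|T_1(A_{R,t}[c]-A_{R,t'}[c])T_1\|\le C|t-t'|$. So $A_{R,t_R}[c]$ induces $\sA_{t_*}[c]$ on $\K$, which gives (a). Since $\sA_t[c]$ commutes with $\sH$, the estimate also shows that it is strongly continuous in $t$. Moreover, $\int\|\nabla\Phi(t,\vx)\|^2d^sx=2\E_t\D(u)\le2s\,\sH[\Psi]$. By mollification, $t\mapsto\Phi(t,\cdot)$ is therefore continuous in $L^2_{\rm loc}$, and $\nabla\Phi(t,\cdot)$ is weakly continuous in $L^2$. Since $\E_t[\xi u\cdot\p_ku]=\la\xi\Phi,\p_k\Phi\ra$, (b) follows.
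\end{proof}

The field at different times need not commute. The next proposition nevertheless provides a covariant notion of its derivative.

\begin{proposition}\label{velocity}
Let $\Psi_R$ be admissible. Then the first limit in (\ref{limits}) holds, and $\Phi_\psi\in H^1_{\rm loc}(\R^d;\K)$ for smooth $\psi$. There are tangent vector fields $w_\mu(x,\cdot)$, transforming as a covector under Lorentz transformations of $\Psi$, such that
\begin{equation}\label{defw}
\mathrm{Re}\,\la\Phi_{\psi'}(x),\p_\mu\Phi_\psi(x)\ra=\int\psi'\,d\psi(w_\mu)\,d\nu_x
\end{equation}
for real smooth $\psi,\psi'$. One has $w_k=\E_t[\p_ku(\vx)\,|\,u(\vx)]$, and $\int_{|x|<L}\int|w_\mu|^2d\nu_x\,d^dx\le CL$.
\end{proposition}
\begin{proof}
The equicontinuity in $t$ noted above allows us to exchange $\lim_R$ with time integrals. Hence, for a spacetime test function $F$, the vector $\int F\,\Phi_{\hat A}$ is the class of $\int F(x)A(Rx)\Psi_R\,d^dx$. This gives the first limit in (\ref{limits}). Since $\hat A$ is unchanged by Lorentz transformations of $A$, it also shows that $\Phi_\psi$ transforms as a scalar.

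Proposition \ref{field}, applied to transformed vectors, bounds each spacelike derivative of $\Phi_\psi$ in $L^2$, uniformly on a family of parallel spacelike hyperplanes. Spacelike vectors span $\R^d$. So $\Phi_\psi\in H^1_{\rm loc}$ and $\int_{|x|<L}\|\p_\mu\Phi\|^2\le CL$.

Because $\|\Phi_{\psi'}(x)\|^2=\int\psi'^2d\nu_x$, the Riesz theorem defines the components $w_\mu^a$ by (\ref{defw}) with $\psi=p^a$, and yields the stated bound. Let $e$ be spacelike. In a frame in which $e$ is spatial, $e^\mu w_\mu$ is the conditional expectation of $\p_eu(\vx)$ given $u(\vx)$. It is therefore tangent, and the chain rule gives (\ref{defw}) in the direction $e$. Both properties are linear in $e$, so they hold in all directions.
\end{proof}

Taking $\psi'=1$ gives the first equation in (\ref{mv}). We put $J_{\xi,\mu}(x)=\int\xi p\cdot w_\mu\,d\nu_x$.

\section{Condition S and the Macroscopic Currents}

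Fix $\xi$ and a real test function $\phi$. We abbreviate $j_\mu=j_{\xi,\mu}(\phi)$ and $J_\mu=J_{\xi,\mu}$. Condition E with $n=1$ shows that all smeared currents are $H$-bounded, and their commutators with $H$ are again smeared currents. By the commutator theorem \cite{Fr,TL} they are essentially selfadjoint on $\hil^\infty$, and the unitary groups they generate act differentiably on this Fr\'echet space. So we may define
\[
Q_R=j_0[f(\cdot/R)],\qquad V_\theta=e^{-i\theta Q_R},\qquad I^R_\mu(t,c)=R\,\la(j_\mu)_{R,t}[c]\ra_R .
\]
Current conservation gives
\begin{equation}\label{cons}
\la i[Q_R,H_R]\ra_R=I_k^R(0,\p_kf),\qquad \p_tI_0^R(t,f)=-I_k^R(t,\p_kf).
\end{equation}
The following two lemmas are proved in Appendix B.

\begin{lemma}\label{bounds}
For an admissible family,
\[
|I_k^R(t,\p_kf)|\le C\|\nabla f\|_2+o(1),\qquad |I_0^R(t,c)|\le C\|c\|_2+o(1),
\]
uniformly in $t$ and for $f,c$ in bounded subsets of $C_c^\infty(\R^s)$.
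\end{lemma}

\begin{lemma}\label{gauge}
Let $\int\phi=1$.

(a) For $A\in\A_0$ and fixed $\lambda$,
\begin{equation}\label{ward}
\big\|T_\lambda\big(i[Q_R,A_R[c]]-(\delta_\xi A)_R[fc]\big)T_\lambda\big\|=O(1/R).
\end{equation}
The operators $V_\theta$ induce unitaries $\sV_\theta$ on $\K$. If $u$ has the law of $\Psi$ at time zero, then $e^{\theta f\xi}u$ has the law of $\sV_\theta\Psi$.

(b) For each $\eta>0$ one can choose $\phi$ so that, for all admissible families and all $f,\theta$,
\[
\sH[\sV_\theta\Psi]\le\sH[\Psi]+\theta\lim_RI_k^R(0,\p_kf)+\frac{\theta^2}2\,\E_0\int|\nabla f|^2\big(|\xi u|^2+\eta\big).
\]
\end{lemma}

By Lemma \ref{bounds}, $R\la j_0(Rx)\ra_R$ converges to an element of $L^\infty(\R;L^2(\R^s))$. Applying this in $d$ suitable Lorentz frames, we see that all components $R\la j_\mu(Rx)\ra_R$ converge. The limit $\bj_\mu$ is a conserved covector field with $\int_{|x|<L}|\bj_\mu|^2\le CL$.

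If $\int\phi=0$, then $\phi$ is the divergence of a compactly supported vector field. Integration by parts then gains a factor $1/R$, and the limit vanishes. Hence $\bj_\mu$ is the same for all $\phi$ with $\int\phi=1$, a normalization we adopt from now on.

The spatial currents may oscillate rapidly in time, so we need an averaged form of Lemma \ref{gauge}. Let $I$ be a compact time interval, let $\eta>0$, and choose $\phi$ accordingly. Pick $t_R\in I$ at which $I_k^R(t,\p_kf)$ equals its mean over $I$. By Lemma \ref{time}, the shifted family defines a vector $\Psi'$ whose law at time zero is that of $\Psi$ at some time $t_*\in I$. For all $\theta$,
\begin{equation}\label{averaged}
\sH[\sV_\theta\Psi']\le\sH[\Psi]+\frac\theta{|I|}\int_{I\times\R^s}\bj_k\,\p_kf+\frac{\theta^2}2\,\E_{t_*}\int|\nabla f|^2\big(|\xi u|^2+\eta\big).
\end{equation}

We now compare this with the lower bound of Proposition \ref{field}. By Condition S the terms of order $\theta^2$ nearly agree. As $\theta$ is arbitrary, the linear terms must nearly agree too.

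\begin{proposition}\label{constitutive}
For every admissible family, $\bj_\mu=J_\mu$.
\end{proposition}
\begin{proof}
Put $\Theta_\mu=\bj_\mu-J_\mu$ and $E=\sH[\Psi]$. Let $\nabla_\perp$ be the gradient in the directions $2,\dots,s$. By Proposition \ref{field} and Lemma \ref{gauge} (a),
\[
\sH[\sV_\theta\Psi']\ge\h\E_{t_*}\int|\p_1u+\theta\,\p_1f\,\xi u|^2\ge\theta\int J_1(t_*)\,\p_1f+\frac{\theta^2}2\,\E_{t_*}\int(\p_1f)^2|\xi u|^2 .
\]
Subtract this from (\ref{averaged}). We obtain a quadratic polynomial in $\theta$ which is nonnegative on $\R$. Hence
\[
\Big|\frac1{|I|}\int_{I\times\R^s}\bj_k\,\p_kf-\int J_1(t_*)\,\p_1f\Big|^2\le2E\,\big(C\|\nabla_\perp f\|_2^2+\eta\|\nabla f\|_2^2\big).
\]
Let $\eta\to0$ and shrink $I$ to a Lebesgue point, using Lemma \ref{time} (b) and a countable dense set of functions $f$. The transverse components of $J$ have $L^2$-norm at most $C\sqrt E$. So for almost all $t$ and all $f$,
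\begin{equation}\label{transverse}
\Big|\int\Theta_k(t,\vx)\,\p_kf\,d^sx\Big|\le C\sqrt E\,\|\nabla_\perp f\|_2 ,
\end{equation}
where $C$ depends only on $\xi$ and $\M$.

Now fix $F\in C_c^\infty(\R^d)$ and apply (\ref{transverse}) in a frame boosted in the direction $1$, with Lorentz factor $\gamma$. In that frame the energy is at most $2\gamma E$, and the support of $F$ extends over a time interval of length $O(\gamma)$. The norm of $\nabla_\perp F$ in $L^2(\R^d)$ is unchanged. Integration over the boosted time and the Schwarz inequality give
\[
\Big|\int\Big(e^\mu e^\nu\,\Theta_\mu\,\p_\nu F+\sum_{k\ge2}\Theta_k\,\p_kF\Big)d^dx\Big|\le C'\gamma .
\]
Here $e$ is the first spatial basis vector of the boosted frame, and $e/\gamma\to\ell=(1,1,0,\dots)$. Dividing by $\gamma^2$, we get $\ell^\mu\ell^\nu\p_\mu\Theta_\nu=0$. After rotations, this holds for all lightlike vectors $\ell$.

Thus $\p_\mu\Theta_\nu+\p_\nu\Theta_\mu$ is a multiple of the Minkowski metric, i.e. $\Theta$ is a conformal Killing field. For $d\ge3$ all third derivatives of such a distribution vanish, so $\Theta$ is a polynomial. But $\int_{|x|<L}|\Theta_\mu|^2\le CL$. Hence $\Theta=0$.
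\end{proof}

Since $\bj$ is conserved, Propositions \ref{velocity} and \ref{constitutive} prove Theorem \ref{main} (a).

For $\zeta=\sum_\alpha f_\alpha\xi_\alpha\in C_c^\infty(\R^s,\g)$, let $\mathcal J_t(\zeta)$ be the sum of the limits $\lim_RI_0^R(t,f_\alpha)$, formed with the generators $\xi_\alpha$. By (\ref{cons}) and Lemma \ref{bounds} it is Lipschitz in $t$. By Proposition \ref{constitutive} it equals $\iint\zeta p\cdot w_0\,d\nu_x\,d^sx$ for almost all $t$.

\section{Time Evolution of the Vacuum}

Let $\mathcal G$ be the group of maps $\R^s\to G$ generated by the $e^{f\xi}$. For $g\in\mathcal G$ put
\[
\F_g(u)=\D(u)-(1-1/s)\,\D(gu).
\]
This equals the classical energy $\D(u)$ if $gu$ is constant. In general it is $\D(u)/s$ plus terms of the types listed in Lemma \ref{time} (b). So $\E_t\F_g$ is lower semicontinuous in $t$.

\begin{proposition}\label{energy}
Let $g\in\mathcal G$. Then $\sH\ge\F_g(u)$. Moreover, for every admissible family and for all $t$ outside a null set independent of $g$,
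\begin{equation}\label{energyineq}
\sH[\Psi]\ge\h\iint|w_0|^2\,d\nu_x\,d^sx+\E_t\F_g(u).
\end{equation}
\end{proposition}
\begin{proof}
For $g=1$ the first claim is contained in Proposition \ref{field}. Suppose it holds for $g$, and let $h=e^{f\xi}$. Then $\sH[\sV_1\Psi']\ge\E_{t_*}\F_g(hu)$ in (\ref{averaged}). We have $\bj_k=J_k$ and
\[
\F_g(hu)-\F_{gh}(u)=\D(hu)-\D(u)=\int\p_kf\,\xi u\cdot\p_ku+\h\int|\nabla f|^2|\xi u|^2 .
\]
Let $\eta\to0$ and shrink $I$ to $\{0\}$. Lemma \ref{time} (b) gives $\sH[\Psi]\ge\E_0\F_{gh}$. This proves the first claim by induction.

Next fix a kick, and let $\sX_t$ be induced by $\sum_m(B_m)_{R,t}[c_m]$. Choose $t_R\in[t,t+\tau]$ at which the time derivative of the expectation of this sum equals its difference quotient. Apply the first claim to $W_R^*e^{-iRt_RH}\Psi_R$. Kicks do not change the law at time zero, so (\ref{kickeq}) gives, for some $t_*\in[t,t+\tau]$,
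\[
\sH[\Psi]-\tau^{-1}\la\Psi,(\sX_{t+\tau}-\sX_t)\Psi\ra\ge\E_{t_*}\Big[\F_g-\h\sum_m\int c_m^2\hat D_{B_m}(u)\Big].
\]
This holds for all unit vectors in $D(\sH)$. We apply it to multiples of $F\Psi$, where $F$ is a real polynomial in hermitian operators $\sA_t[c]$. By (\ref{comm}), $[F,\sX_{t+\tau}-\sX_t]=O(\tau^s)$, which is $o(\tau)$. Let $t$ be a time at which $\sX_t\Psi$ is differentiable, with derivative $\sum_m\int c_m\,\p_0\Phi_{\hat B_m}$, for all kicks of our countable set. By Proposition \ref{velocity} almost every $t$ qualifies. Letting $\tau\to0$ we find
\[
\la F^2\Psi,\sH\Psi\ra\ge\mathrm{Re}\,\la F^2\Psi,\p_t\sX_t\Psi\ra+\E_t\Big[F^2\Big(\F_g-\h\sum_m\int c_m^2\hat D_{B_m}(u)\Big)\Big].
\]

Let $\mathsf e$ and $y_B(\vx)$ be the real-orthogonal projections of $\sH\Psi$ and $\p_0\Phi_{\hat B}(t,\vx)$ onto the real $L^2$-space of the law at time $t$. The functions $F^2$ are dense in the positive cone of the abelian algebra, so the last inequality holds pointwise almost surely. By (\ref{sup}),
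\[
\mathsf e\ge\F_g(u)+\int\sup_{B\in\mathcal B}\big(y_B(\vx)-\h\hat D_B(u(\vx))\big)\,d^sx .
\]
By (\ref{defw}), the conditional expectation of $y_B(\vx)$ given $u(\vx)$ is $d\hat B(w_0)$. Taking expectations and using Jensen's inequality and (\ref{metric}), we obtain (\ref{energyineq}).
\end{proof}

Let $v$ be a regular wave map with data $(v_0,v_1)$. Let $\zeta(t,\vx)\in\g$ be the solution of least norm of $\zeta v=\dot v$. It is smooth and compactly supported. Define $\zeta$ in the same way along a smooth homotopy from $p_0$ to $v_0$, and integrate $\dot\kappa=\zeta\kappa$, starting from $\kappa=1$. This gives smooth maps $\kappa_t$ with $v(t)=\kappa_tp_0$. They belong to $\mathcal G$, since a compactly supported map close to $1$ is a product of factors $e^{f\xi}$. We put $g_t=\kappa_t^{-1}$ and $\zeta_0=\zeta(0,\cdot)$.

\begin{proposition}\label{stability}
Let $\Psi_R$ be admissible, with $u=v_0$ almost surely at time zero. Then, for $0\le t\le T$,
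\[
\E_t\|u-v(t)\|_2^2\le C_v\,\Delta,\qquad \Delta:=\sH[\Psi]-\mathcal J_0(\zeta_0)+\h\|v_1\|_2^2-\D(v_0).
\]
\end{proposition}
\begin{proof}
We write $\{\cdots\}$ for $\iint\cdots\,d\nu_x(p)\,d^sx$ at time $t$. Let $\Gamma$ be any ball outside which $\kappa_t=1$ for all $t$. The constants below do not depend on it. Define
\begin{align*}
Z(t)&=\sH[\Psi]-\mathcal J_t(\zeta(t))+\h\{|\zeta p|^2\}-\{\p_kv\cdot w_k\}+\D(v(t)),\\
Y(t)&=\{1_\Gamma|p-v|^2\},\qquad \mathcal N(t)=\{|w_0-\zeta p|^2\}+\E_t\|\nabla u-\nabla v\|_2^2 .
\end{align*}
By (\ref{mv}), $Z$ and $Y$ are absolutely continuous. Moreover $Z(0)=\Delta$ and $Y(0)=0$.

Since $\nabla(g_tu)=g_t\nabla(u-v)+(\nabla g_t)(u-v)$, we have
\[
\E_t\D(g_tu)\le\h\big(1+\tfrac1{2s}\big)\,\E_t\|\nabla u-\nabla v\|_2^2+CY .
\]
So (\ref{energyineq}) with $g=g_t$ gives, for almost all $t$,
\begin{equation}\label{coercive}
Z\ge\tfrac1{4s}\,\mathcal N-CY .
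\end{equation}

By (\ref{mv}) and skew-symmetry of $\zeta$, the four time-dependent terms of $Z$, with their signs, have the derivatives
\begin{gather*}
-\{\dot\zeta p\cdot w_0\}+\{\p_k\zeta\,p\cdot w_k\},\qquad \{\zeta p\cdot\dot\zeta p-\zeta^2p\cdot(w_0-\zeta p)\},\\
-\{\p_k\dot v\cdot w_k\}+\{\p_k\p_kv\cdot w_0\},\qquad \{\p_k\dot v\cdot\p_kv\}.
\end{gather*}
Integration by parts gives $\{\p_k\p_kv\cdot\zeta p\}=-\{\p_kv\cdot(\p_k\zeta\,p+\zeta w_k)\}$. Also $\p_k\dot v=\p_k\zeta\,v+\zeta\p_kv$ and $\ddot v=(\dot\zeta+\zeta^2)v$. Adding up, we obtain
\[
\dot Z=-\big\{(w_0-\zeta p)\cdot\big(\Box v+(\dot\zeta+\zeta^2)(p-v)\big)\big\}+\big\{\p_k\zeta\,(p-v)\cdot(w_k-\p_kv)\big\}.
\]
The vector $w_0-\zeta p$ is tangent at $p$. As $\Box v$ is normal at $v$, its projection on $T_p\M$ is bounded by $C1_\Gamma|p-v|$. Also $\{|w_k-\p_kv|^2\}\le\mathcal N$ by Jensen's inequality. Hence $|\dot Z|\le C(\mathcal N+Y)$. Similarly, $\dot Y=2\{1_\Gamma(p-v)\cdot(w_0-\zeta p)\}$ is bounded by $\mathcal N+Y$. By (\ref{coercive}), Gronwall's lemma applies to $Z+C'Y$ for large $C'$. Finally let $\Gamma$ exhaust $\R^s$.
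\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Fix any sequence and ultrafilter. By hypothesis $\E_0u=v_0$. Since $|u|=|v_0|=r$, it follows that $u=v_0$ almost surely. Moreover $\mathcal J_0(\zeta_0)=\|v_1\|_2^2$, so $\Delta\le0$. By Proposition \ref{stability}, $\nu_x=\delta_{v(x)}$ for $0\le x^0\le T$, and then $w_\mu=\p_\mu v$ by (\ref{mv}). Thus (\ref{follow}) holds along every ultrafilter, and hence as an ordinary limit. For $A\in\A_0$, the spatial gradient of $\la A(Rx)\ra_R$ is bounded in $L^2$ by (\ref{kin}). Rellich's theorem gives convergence in $L^2_{\rm loc}$, which extends to $A\in\A$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
We first work along a fixed ultrafilter.

\emph{Static data.} For $y\in\mathcal Gp_0$, let $\K_y$ be the spectral subspace on which $u=y$ at time zero. It is invariant under $\sH$, and $\sH\ge\D(y)$ on it by Proposition \ref{energy}. We claim that $\K_y\ne0$ and that $\D(y)$ is the bottom of the spectrum of $\sH$ on $\K_y$. For $y=p_0$ the family $\Psi_R=\Omega$ shows this. Suppose it holds for $y$. Let $\Psi\in\K_y\cap D(\sH)$ be a unit vector with $\sH[\Psi]\le\D(y)+\eta$, and let $h=e^{f\xi}$. Adding the inequalities of Lemma \ref{gauge} (b) for $\theta=\pm1$ gives
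\[
\sH[\sV_1\Psi]+\sH[\sV_{-1}\Psi]\le\D(hy)+\D(h^{-1}y)+C\eta .
\]
As $\sH[\sV_{-1}\Psi]\ge\D(h^{-1}y)$, the claim follows for $hy$.

So for each $\eta>0$ there is a family $\Psi_R$, with uniformly bounded spectral support for $H_R$, such that $u=v_0$ at time zero and $\sH[\Psi]\le\D(v_0)+\eta$. From (\ref{energyineq}) with $g=g_0$, letting $t\to0$, we get $\mathcal J_0(\theta\zeta_0)-\h\theta^2\|v_1\|_2^2\le\eta$ for all $\theta$. Hence $\mathcal J_0(\zeta_0)=O(\sqrt\eta)$.

\emph{Initial velocity.} Let $\eta'>0$. By (\ref{sup}) and (\ref{metric}), and after multiplying the $c_m$ by a common constant, there is a kick, independent of $\eta$, with
\[
\sum_m\int c_m\,d\hat B_m(v_1)=\sum_m\int c_m^2\,\hat D_{B_m}(v_0)=:b\in\big[\|v_1\|_2^2-\eta',\ \|v_1\|_2^2\big].
\]
Write $W_R^\theta=\exp(i\theta R^{s-1}X_R)$. The families $W_R^\theta\Psi_R$ are admissible, uniformly for bounded $\theta$. Indeed, with $\Lambda=1+H_R$ and $S=iR[H,X_R]$, the $\theta$-derivative of the expectation of $\Lambda^3$ is the expectation of $3\Lambda S\Lambda+[\Lambda,[\Lambda,S]]$. By (\ref{kin}) this operator is bounded by $C\Lambda^3$.

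These families have $u=v_0$ at time zero. By (\ref{kickeq}) their energies are $\sH[\Psi]+\theta\lim_R\la S\ra_R+\h\theta^2b$. As these are at least $\D(v_0)$ for all $\theta$, we get $\lim_R\la S\ra_R=O(\sqrt\eta)$. By (\ref{ward}), the $\theta$-derivative of $\mathcal J_0(\zeta_0)$ is $b$. For $\theta=1$ the energy is therefore at most $\mathcal E(v)+O(\sqrt\eta)$, and $\Delta\le\h\eta'+O(\sqrt\eta)$. By Proposition \ref{stability}, $\sup_t\E_t\|u-v(t)\|_2^2$ is as small as we wish.

\emph{Diagonal argument.} Let $(a_n,t_n,c_n)$ be dense among indices, times in $[0,T]$ and real functions in the unit ball of $L^1$. Let $m(R)$ be the infimum, over unit vectors in $\hil^\infty$, of
\[
\big(\la H_R\ra-\mathcal E(v)\big)_++\sum_n2^{-n}\Big|\la(A_{a_n})_{R,t_n}[c_n]\ra-\int c_n\,v^{a_n}(t_n)\Big| .
\]
We have shown that $\lim_Rm(R)=0$ along every ultrafilter, so $m(R)\to0$. Choose approximate minimizers. Along any ultrafilter their class satisfies $u=v(t)$ almost surely at each time $t\in[0,T]$.

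Let $\chi$ be continuous and nonincreasing, equal to one up to $\mathcal E(v)+\eps/2$ and to zero from $\mathcal E(v)+\eps$ on. Multiply the vectors by $\chi(H_R)$. By Markov's inequality their norms stay bounded away from zero for large $R$, and we normalize them. This does not increase the mean energy, since $\chi$ is nonincreasing. It preserves $u=v(t)$, since $\sH$ commutes with the field. The new family is admissible. By part (a) and continuity of $\mathcal J_t$, its charge densities at time zero converge to $\xi v_0\cdot v_1$.
\end{proof}

\section{The Conditions in Massless Free Field Theory}

We now check that the hypotheses are compatible with spontaneous symmetry breaking. Let $\varphi$ be the massless scalar free field on Fock space. For real $f\in C_c^\infty(\R^d)$ put $W(f)=e^{i\varphi(f)}$ and $\|f\|^2=\om_0(\varphi(f)^2)$. Let the local algebras be generated by the operators $W(f)$ with $\int f\in\mathbb Z$, averaged over the Poincar\'e group with smooth compactly supported weights. The resulting net is irreducible, because functions with $\int f=0$ are dense in the single-particle space. The group $U(1)$ acts by $\beta_\theta W(f)=e^{-i\theta\int f}W(f)$, and $\M$ is a circle.

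\begin{theorem}
This theory satisfies Conditions N, E, V and S, with $j_\mu=\p_\mu\varphi$ and $F^2=1$.
\end{theorem}
\begin{proof}
Condition N and the value of $F$ follow from the canonical commutation relations and the two-point function.

\emph{Condition E.} A smeared current is $\varphi(k)=a^*(k)+a(k)$ with $\int k=0$. On the light cone, $\tilde k(q)/|\vec q\,|$ is bounded and rapidly decreasing. For the translates $k_m$ to points at mutual distances at least one, the Plancherel--P\'olya inequality therefore gives $\sum_ma^*(k_m)a(k_m)\le CH$. The constant is controlled by a test function seminorm of $k$. Applying this twice, we obtain
\[
\sum_{m=1}^n\|\varphi(k_m)^2\Psi\|^2\le C\big(n\|\Psi\|^2+\|H\Psi\|^2\big).
\]
Since $|y-\delta^{-1}\sin\delta y|\le\delta y^2$, we may take for $B$ the average of $\delta^{-1}\sin\delta\varphi(k)$ over a small neighbourhood of the identity in the Poincar\'e group, with $\delta$ small.

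\emph{Condition V.} By the same bound, the averaged states $\om_n$ satisfy $\om_n(a^*(k)a(k))\to0$, uniformly for $k$ in bounded sets with $\int k=0$. Let $W_\tau=e^{\|f+\tau k\|^2/2}W(f+\tau k)$. Then $\p_\tau W_\tau=i(a^*(k)W_\tau+W_\tau a(k))$. Hence, along any ultrafilter,
\[
\om_n(W(f))\to e^{-\|f\|^2/2}\,\chi\big({\textstyle\int}f\big)
\]
for some function $\chi$ on $\mathbb Z$, uniformly for $f$ in compact sets. Take $\int f=1$ and put $f_L=L^{-d}f(\cdot/L)$. Then $\|f_L\|^2=L^{1-s}\|f\|^2\to0$, which shows that $\chi$ is positive definite. By Herglotz's theorem the limit state is a mixture of the $\om_p$.

\emph{Condition S.} For hermitian $A\in\A_0$, the function $\om_0([\varphi(x),A])$ solves the wave equation with compactly supported Cauchy data. So the invariantly normalized single-particle wave function of $A\Omega$ is continuous at zero momentum, where its modulus is $|\om_0(\delta A)|$. Now $\om_0(D_A)$ is the limit of $2\la A[c]\Omega,HA[c]\Omega\ra/\|c\|_2^2$ under dilations of $c$. Keeping only the single-particle contribution gives $\om_0(D_A)\ge\om_0(\delta A)^2$. Thus $|\xi p_0|^2\le1$ for the unit generator $\xi$.

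Conversely, let $A=\sin\varphi(f_L)$ and let $\varpi(x)=\om_0(\varphi(f)(x)\varphi(f))$. Then $\om_0(\delta A)=e^{-\|f_L\|^2/2}\to1$, and
\[
\om_0(A(x)A)=e^{-\|f_L\|^2}\sinh\big(L^{1-s}\varpi(x/L)\big).
\]
It follows that $\om_0(D_A)=-2\p_0\int\mathrm{Im}\,\om_0(A(x)A)\,d^sx\to-2\p_0\int\mathrm{Im}\,\varpi\,d^sx=1$. Averaging $A$ over a small neighbourhood of the identity changes both quantities arbitrarily little. Hence $|\xi p_0|^2=1$.
\end{proof}

\section{Conclusions}

Under Conditions N, E, V and S, the local vacuum of a low-energy state obeys a closed nonlinear equation on large scales. This equation is fixed by the pattern of symmetry breaking and by the massless residues of two-point functions. Whenever $G/K$ is curved, it exhibits an interaction of the Goldstone modes which is enforced by locality, the spectrum condition and current conservation.

The result has three limitations. First, we have verified the hypotheses only in a free model, whose vacuum manifold is flat. We expect them to hold in the ordered phase of the $O(N)$ model $(\phi^4)_3$ \cite{FSS} and in chromodynamics with massless quarks, but we have not proved this. Second, after a singularity of the classical solution has formed, only the measure-valued description of Theorem \ref{main} (a) is available. Third, the limit is taken at fixed macroscopic times and without a rate. A proof of the low-energy theorems for scattering amplitudes by this method would require estimates uniform in time.

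\appendix
\section{Proof of Lemma \ref{block}}

The function $\chi-2^{-s}\chi(\cdot/2)$ has integral zero, so it equals $\p_k\chi_k$ with $\chi_k\in C_c^\infty(\R^s)$. Hence $A^L-A^{2L}=-L(\p_kA)_L[\chi_k]$. Fix one direction $k$, and let $Y_m$ be the translates of $(\p_kA)_L[\chi_k]$ to $n$ points $\vx_m$ of a lattice of spacing $\rho L$. For $\rho$ large, independently of $L\ge1$, the $Y_m$ commute and their smearing functions have disjoint supports. We claim that
\begin{equation}\label{additive}
L^s\sum_{m=1}^nY_m^2\le C\,(H+n/L).
\end{equation}

Apply the first inequality of Lemma \ref{kick} (a) to a suitable multiple of $\sum_my_m\chi_k((\cdot-\vx_m)/L)$. For all $y\in\R^n$ this gives
\[
CH\ge L^s\sum_m\big(2y_mY_m-y_m^2\big)=L^s\sum_m\big(Y_m^2-(Y_m-y_m)^2\big).
\]
Let $\gamma>0$ be such that $\gamma^2$ is the centred Gaussian density of variance $\sigma^2$, and put $K_y=\prod_m\gamma(Y_m-y_m)$. Multiply the inequality by $K_y$ from both sides and integrate over $y$. The right side becomes $L^s\sum_m(Y_m^2-\sigma^2)$.

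By Plancherel's theorem, $\int K_yHK_y\,dy$ is the average of $e^{-iz\cdot Y}He^{iz\cdot Y}$ over independent centred Gaussian variables $z_m$ of variance $1/(4\sigma^2)$. Here $z\cdot Y=A[c_z]$, with $c_z$ linear in $z$ and $\|c_z\|_2^2\le CL^{-s-2}|z|^2$. By the second inequality of Lemma \ref{kick} (a), the average is at most $H+CnL^{-s-2}\sigma^{-2}$. The choice $\sigma^2=L^{-s-1}$ gives (\ref{additive}).

Now take the lattice points in $\Gamma$, of which there are at most $C|\Gamma|L^{-s}$, and integrate (\ref{additive}) over the translates of the lattice. Multiplying by $L^2/|\Gamma|$ and summing over $k$ proves the lemma. \qed

\section{Proofs of Lemmas \ref{bounds} and \ref{gauge}}

Averaging Condition E over translates of $\mathbb Z^s$ gives, first for indicator functions and then for all integrable and bounded $c\ge0$,
\begin{equation}\label{Eint}
\int c(\vx)\,\|(j_\mu-B_\mu)(\vx)\Psi\|^2d^sx\le\eps\|c\|_1\|\Psi\|^2+b\|c\|_\infty\|H\Psi\|^2 .
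\end{equation}
Here $B_\mu$ is the approximant of $j_\mu$. The same bound holds without $B_\mu$ if $\eps$ and $b$ are replaced by fixed constants.

\begin{proof}[Proof of Lemma \ref{bounds}]
Let $P$ be one of $H$, $H\pm\h P_l$, so that $\h H\le P\le\frac32H$. Put
\[
Q=j_0[f],\qquad Y=i[Q,P],\qquad S=i[Q,Y].
\]
By current conservation $Y=\iota_k[\p_kf]$, where each $\iota_k$ is a linear combination of the $j_\mu$. For $P=H$ one has $\iota_k=j_k$. The second identity in Condition N and locality give
\begin{equation}\label{seagull}
S=\int d^sy\int_{|z|\le r_\phi}d^sz\,\big(f(y+z)-f(y)\big)\,\p_kf(y)\;i[j_0(y+z),\iota_k(y)]
\end{equation}
for some $r_\phi$ depending only on $\phi$. By the Schwarz inequality and (\ref{Eint}),
\[
\pm S\le C\big(\|\nabla f\|_2^2+\|\nabla f\|_\infty^2H^2\big).
\]

For $\Lambda>0$ let $T=(1+P/\Lambda)^{-1}$, so that $0\le PT\le\Lambda$. Then
\begin{equation}\label{concave}
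i[Q,PT]=TYT,\qquad i[Q,TYT]=TST-2\Lambda^{-1}TYTYT\le TST .
\end{equation}
Also $TST\le\varkappa:=C(\|\nabla f\|_2^2+\Lambda^2\|\nabla f\|_\infty^2)$. Therefore
\[
0\le e^{i\theta Q}PTe^{-i\theta Q}\le\Lambda+\theta\,TYT+\h\varkappa\theta^2
\]
for all $\theta$, whence $\|TYT\|\le\sqrt{2\Lambda\varkappa}$. Replacing $f$ by $f(\cdot/R)$ and putting $\Lambda=\lambda R^{s-2}$, we obtain
\begin{equation}\label{TYT}
R^{2-s}\|TYT\|\le C\sqrt\lambda\,\big(\|\nabla f\|_2+\lambda R^{(s-4)/2}\|\nabla f\|_\infty\big).
\end{equation}
The last term tends to zero because $s\le3$.

Take $\lambda=1$. For an admissible family $\|T^{-1}\Psi_R\|$ is bounded, also after time translations. The case $P=H$ gives the first assertion. The difference of the cases $P=H\pm\h P_l$ gives
\begin{equation}\label{dens}
|I_0^R(t,\p_lf)|\le C\big(\|\nabla f\|_2+R^{(s-4)/2}\|\nabla f\|_\infty\big).
\end{equation}

Given $c$, solve $\p_kf_k=c$ by the gradient of the Newtonian potential. Then $|f_k|=O(|\vx|^{1-s})$, $|\nabla f_k|=O(|\vx|^{-s})$ and $\|\nabla f_k\|_2\le\|c\|_2$. Apply (\ref{dens}) to $\chi(\cdot/L)f_k$, where $\chi$ is a smooth cutoff equal to one on the unit ball. The divergence of this vector field is $c+c_L$, where $c_L$ is supported in $|\vx|\ge L$ and $\|c_L\|_1\le C$.

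It remains to show that $I_0^R(t,c_L)\to0$ as $L\to\infty$, for fixed $R$ and $t$. This follows because $\la\Psi,j_0(\vx)\Psi\ra\to0$ as $|\vx|\to\infty$, for each $\Psi\in\hil^\infty$. For $\Psi\in\A_0\Omega$ the latter is a consequence of locality, clustering and $\la\Omega,j_0\Omega\ra=0$, which holds by Lorentz covariance. It extends to $\hil^\infty$ because $\A_0\Omega$ is a core for $H$ and $j_0$ is $H$-bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauge}]
Put $Y_R=i[Q_R,H_R]$ and $S_R=i[Q_R,Y_R]$. By (\ref{TYT}),
\begin{equation}\label{res}
\lim_R\|T_\lambda Y_RT_\lambda\|\le C\lambda^{1/2},\qquad \lim_R\|[Q_R,T_\lambda]\|\le C\lambda^{-1/2}.
\end{equation}

(a) By Condition N,
\[
i[Q_R,A(y)]=f(y/R)\,\delta_\xi A(y)+\int\big(f(x/R)-f(y/R)\big)\,i[j_0(x),A(y)]\,d^sx .
\]
The integrand vanishes unless $|x-y|\le C$, so the difference of the values of $f$ is $O(1/R)$. Average over $y$ and use (\ref{Eint}), noting that $R^{-s}\|HT_\lambda\|^2\le\lambda^2R^{s-4}$. This gives (\ref{ward}).

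By (\ref{res}), $\lim_R\|V_\theta^*T_\lambda V_\theta-T_\lambda\|\le C|\theta|\lambda^{-1/2}$. The operators induced by $T_\lambda$ converge strongly to the projection onto $\K$, so $\sV_\theta$ commutes with this projection.

By (\ref{ward}) and (\ref{res}), the operators $V_\theta^*T_\lambda A_R[c]T_\lambda V_\theta$ are equicontinuous in $\theta$. Their derivative is $V_\theta^*T_\lambda(\delta_\xi A)_R[fc]T_\lambda V_\theta$, up to an error $O(\lambda^{-1/2})+o(1)$. Integrate in $\theta$, take $\lim_R$ and let $\lambda\to\infty$. For the order parameters and $\R^N$-valued $c$ this gives, on $\K$,
\[
\frac d{d\theta}\,\sV_\theta^*\Big(\int c\cdot u\Big)\sV_\theta=\sV_\theta^*\Big(\int f\,c\cdot\xi u\Big)\sV_\theta .
\]
Hence $\sV_\theta^*(\int c\cdot u)\sV_\theta=\int c\cdot e^{\theta f\xi}u$, as claimed.

(b) By (\ref{KL}),
\[
\la\Omega,S_R\Omega\ra=2\la Q_R\Omega,H_RQ_R\Omega\ra\to\sigma_\phi(\xi)\|\nabla f\|_2^2,\qquad \sigma_\phi(\xi)=\int d\rho_\xi(m^2)\,|\tilde\phi(m,\vec0)|^2 .
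\]
If $\phi$ is replaced by $\tau^{-d}\phi(\cdot/\tau)$ and $\tau\to\infty$, the quadratic form $\sigma_\phi$ converges to $F^2$. Choose $\phi$ so that $\sigma_\phi(\xi')\le F_{\xi'}^2+\eta/2$ for all $\xi'$ in the adjoint orbit of $\xi$.

With the approximants of Condition E put
\[
C_\xi^{lk}=\int_{|z|\le r_\phi}z^l\,i[B_{\xi,0}(z),B_{\xi,k}]\,d^sz\in\A_0,\qquad C_R=(C_\xi^{lk})_R[\p_lf\,\p_kf].
\]
In (\ref{seagull}), replace the difference of the values of $f$ by its first Taylor term, and then replace the currents by their approximants. By (\ref{Eint}) and the Schwarz inequality,
\begin{equation}\label{approx}
\lim_R\|T_\lambda(S_R-C_R)T_\lambda\|\le C\sqrt\eps\,\|\nabla f\|_2^2 .
\end{equation}
The constant is independent of $\lambda$, $f$ and $\eps\le1$, and is uniform on the adjoint orbit.

Evaluate (\ref{approx}) in $\Omega$, with $\xi'$ in place of $\xi$. The matrix $\int\p_lf\,\p_kf/\|\nabla f\|_2^2$ can be made arbitrarily close to $e_le_k$ for any unit vector $e$. Hence $\om_0(C^{lk}_{\xi'})e_le_k\le\sigma_\phi(\xi')+C\sqrt\eps$. For $p=gp_0$ and $\xi'=\mathrm{Ad}_{g^{-1}}\xi$, equivariance gives $\hat C_\xi^{lk}(p)=\om_0(C^{lk}_{\xi'})$, and Condition S gives $F_{\xi'}^2=|\xi p|^2$. By Proposition \ref{field}, the operator induced by $C_R$ on $\K$ is therefore at most
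\[
\int|\nabla f|^2\big(|\xi u|^2+\eta/2+C\sqrt\eps\big).
\]
By part (a), this last operator commutes with $\sV_\theta$.

Finally, (\ref{concave}) gives
\[
V_\theta^*H_RT_\lambda V_\theta\le H_RT_\lambda+\theta\,T_\lambda Y_RT_\lambda+\int_0^\theta(\theta-\theta')\,V_{\theta'}^*T_\lambda S_RT_\lambda V_{\theta'}\,d\theta' .
\]
Take expectation values in an admissible family and insert (\ref{approx}). The equicontinuity noted in (a) allows us to take $\lim_R$ under the integral. Since $T_\lambda^{-1}\Psi_R=\Psi_R+O(1/\lambda)$, relation (\ref{res}) shows that
\[
\lim_R\la T_\lambda Y_RT_\lambda\ra_R=\lim_R\la Y_R\ra_R+O(\lambda^{-1/2}).
\]
Let $\lambda\to\infty$. The left side increases to $\sH[\sV_\theta\Psi]$. In view of (\ref{cons}), the assertion follows by taking $\eps$ small.
\end{proof}

\end{document}
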